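\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\N{{\mathbb N}}
\def\L{{\mathcal L}}
\def\cE{{\mathcal E}}
\def\cN{{\mathcal N}}
\def\cD{{\mathcal D}}
\def\one{{\bf 1}}
\def\eps{\varepsilon}
\def\d{{\rm d}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Sharp growth conditions for Kolmogorov equations of SPDEs and for their Girsanov expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Flandoli, Luo and Ricci solved the Kolmogorov equation of a semilinear SPDE in Gaussian $L^p$ spaces for drifts of growth $|x|^\beta$ with $\beta<2(1-\delta)$, where $\delta<1$ is the smoothing exponent of the linear part. We prove that, whatever the value of $\delta$, the necessary and sufficient growth condition for their conclusion is $o(|x|)$. Linear growth is allowed with an explicit loss of integrability. The drift need not lie in the range of the noise. The exponent $2(1-\delta)$ is shown to be the exact threshold for convergence of the iteration series, which we identify with the Girsanov expansion without boundedness or continuity assumptions.
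\end{abstract}

\section{Introduction}

Let $H\neq\{0\}$ be a real separable Hilbert space and $W$ a cylindrical Wiener process on it. We study the semilinear equation
\begin{equation}\label{spde}
\d X_t=(AX_t+B(X_t))\,\d t+Q^{1/2}\,\d W_t,\qquad X_0=x,
\end{equation}
with a Borel drift $B:H\to H$, through its Kolmogorov equation
\begin{equation}\label{KolE}
\partial_tu=\frac12{\rm Tr}(QD^2u)+\<Ax+B(x),Du\>,\qquad u(0)=\phi .
\end{equation}
The following standard conditions on the linear part are always in force.

\begin{hypothesis}\label{hyp}
\begin{itemize}
\item[\rm(i)] $A$ generates a $C_0$-semigroup $e^{tA}$ on $H$.
\item[\rm(ii)] $Q\in\L(H)$ is self-adjoint, nonnegative and injective, and the operators $Q_t=\int_0^te^{sA}Qe^{sA^*}\d s$ have finite trace.
\item[\rm(iii)] $e^{tA}(H)\subset Q_t^{1/2}(H)$ for $t>0$. We put $\Lambda(t)=Q_t^{-1/2}e^{tA}$ and $\lambda(t)=\|\Lambda(t)\|_{\L(H)}$.
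\item[\rm(iv)] $\lambda$ is integrable on bounded intervals.
\end{itemize}
\end{hypothesis}

Let $Z^x_t=e^{tA}x+\int_0^te^{(t-s)A}Q^{1/2}\d W_s$ be the Ornstein--Uhlenbeck process and $S_tf(x)=\E f(Z^x_t)$. The mild form of \eqref{KolE} is
\begin{equation}\label{mild}
u(t)=S_t\phi+(Vu)(t),\qquad (Vu)(t):=\int_0^tS_{t-s}\<B,Du(s)\>\,\d s .
\end{equation}
Iterating it produces the formal series
\begin{equation}\label{series}
u=\sum_{n=0}^\infty v_n,\qquad v_0(t)=S_t\phi,\quad v_{n+1}=Vv_n,
\end{equation}
whose terms are explicit Gaussian integrals, used for numerical purposes in \cite{FLR0}. A second series is available under the \emph{structure condition} $B=Q^{1/2}G$. Put
$$L_t=\int_0^t\<G(Z^x_s),\d W_s\>,\quad M_t=e^{L_t-\<L\>_t/2},\quad M^{(0)}_t=1,\quad M^{(n)}_t=\int_0^tM^{(n-1)}_s\,\d L_s .$$
Then the Girsanov formula $\E[\phi(Z^x_t)M_t]$ expands formally into the terms
$$I_n(t,x)=\E\big[\phi(Z^x_t)M^{(n)}_t\big].$$

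The $L^p$ theory requires two more conditions.

\begin{hypothesis}\label{hyp1}
\begin{itemize}
\item[\rm(ii$'$)] $Q_\infty=\int_0^\infty e^{sA}Qe^{sA^*}\d s$ exists and has finite trace.
\item[\rm(iv$'$)] $\lambda(t)\le C_\delta t^{-\delta}$ for all $t>0$, with some $\delta\in(0,1)$.
\end{itemize}
\end{hypothesis}

Since $|e^{tA^*}y|\le\lambda(t)|Q_t^{1/2}y|$ and $Q$ is bounded, necessarily $\delta\ge1/2$, and $\delta=1/2$ forces $Q$ to have a bounded inverse. Let $\mu=N_{Q_\infty}$ be the invariant measure of $S_t$. We write $L^p=L^p(H,\mu)$, with norm $\|\cdot\|_p$ also for vector valued functions, and $L^{\infty-}=\bigcap_{p<\infty}L^p$. For $1<p<\infty$, let $\cE_p(T)$ be the Banach space of those $u\in C([0,T],L^p)\cap C((0,T],W^{1,p}(H,\mu))$ for which $t^\delta Du(t)$ has a limit in $L^p$ as $t\downarrow0$, with norm
$$\|u\|_{\cE_p}=\sup_{t\le T}\|u(t)\|_p+\sup_{0<t\le T}t^\delta\|Du(t)\|_p .$$
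If $B\in L^{\infty-}$ and $u\in\cE_p(T)$, the integral in \eqref{mild} exists in $L^q$ for $q<p$. We call $u$ a \emph{mild solution} if \eqref{mild} holds.

Our starting point is the pair of results \cite[Theorems 1.3 and 1.5]{FLR}.

\begin{proposition}[Flandoli, Luo and Ricci]\label{prop-FLR}
\begin{itemize}
\item[\rm(1)] If $\phi$ and $B=Q^{1/2}G$ are bounded and uniformly continuous, and $G$ has linear growth, then $I_n=v_n$ for all $n$.
\item[\rm(2)] Under Hypothesis \ref{hyp1}, let $|B(x)|\le C(1+|x|^\beta)$ with $\beta<2(1-\delta)$. Then
\begin{equation}\label{WP}
\begin{gathered}
\text{for all $1<p<p_0<\infty$, $\phi\in L^{p_0}$ and $T>0$,}\\
\text{there is a unique mild solution in $\cE_p(T)$,}
\end{gathered}
\end{equation}
and it is the sum of the series \eqref{series}.
\end{itemize}
\end{proposition}

We first remove the boundedness and continuity assumptions from part (1).

\begin{theorem}\label{thm-G}
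Let $B=Q^{1/2}G$, where $G$ and $\phi$ are Borel functions of polynomial growth. Then $I_n(t,x)=v_n(t,x)$ for all $n$, $t$ and $x$. If in addition $|G(x)|=o(|x|)$ as $|x|\to\infty$, then
$$\sum_{n=0}^\infty v_n(t,x)=\E[\phi(Z^x_t)M_t]$$
uniformly on bounded subsets of $[0,\infty)\times H$.
\end{theorem}

For $G$ of linear growth the series may diverge, see Remark \ref{rem-lin}.

The range of $\beta$ in Proposition \ref{prop-FLR}(2) shrinks to zero as $\delta\uparrow1$. Our main result shows that well posedness suffers no such restriction. Define
$$\cN_\sigma(B)=\int_H\exp\Big(\frac{|B|^2}{2\sigma^2}\Big)\d\mu,\qquad \sigma_B=\inf\{\sigma>0:\cN_\sigma(B)<\infty\},$$
and, for $\sigma\ge0$, the Mittag-Leffler function
\begin{equation}\label{theta}
\theta_\sigma(t)=\sum_{n=0}^\infty\frac{\big(\sigma C_\delta\Gamma(1-\delta)\,t^{1-\delta}\big)^n}{\Gamma(1+n(1-\delta))},\qquad\text{so that }\theta_0\equiv1 .
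\end{equation}

\begin{theorem}\label{thm-main}
Assume Hypothesis \ref{hyp1} and $\sigma_B<\infty$. Let $T>0$ and $\phi\in L^{p_0}$, $1<p_0<\infty$.
\begin{itemize}
\item[\rm(1)] For every $p>1$ there is at most one mild solution in $\cE_p(T)$.
\item[\rm(2)] If $1<p<p_0/\theta_{\sigma_B}(T)^2$, there is a mild solution $u\in\cE_p(T)$, and $\|u\|_{\cE_p}\le C\|\phi\|_{p_0}$.
\item[\rm(3)] If $\sigma_B=0$, then \eqref{WP} holds. Moreover, no integrability is lost at positive times: $u\in C((0,T],W^{1,p_0}(H,\mu))$.
\end{itemize}
\end{theorem}

Neither the structure condition nor local boundedness of $B$ is assumed. To express the result in terms of growth, let $g:[0,\infty)\to[0,\infty)$ be nondecreasing and let $\cD_g$ be the class of Borel drifts with $|B(x)|\le g(|x|)$. Since $e^{s|x|^2}\in L^1$ for $2s\|Q_\infty\|<1$,
\begin{equation}\label{sigma-g}
\sigma_B\le\|Q_\infty\|^{1/2}\limsup_{r\to\infty}\frac{g(r)}r,\qquad B\in\cD_g .
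\end{equation}
Thus \eqref{WP} holds for every $\beta<1$ and every $\delta<1$, and $\beta=1$ is covered by parts (1) and (2). These growth conditions cannot be relaxed for any pair $(A,Q)$.

\begin{theorem}\label{thm-sharp}
Assume Hypothesis \ref{hyp1}.
\begin{itemize}
\item[\rm(1)] Property \eqref{WP} holds for all $B\in\cD_g$ if and only if $g(r)=o(r)$ as $r\to\infty$.
\item[\rm(2)] If $g(r)=O(r)$, then for all $B\in\cD_g$, $\phi\in L^{\infty-}$, $p>1$ and $T>0$ there is a unique mild solution in $\cE_p(T)$. Otherwise there are $B\in\cD_g\cap L^{\infty-}$ and $\phi\in L^{\infty-}$ for which none of the spaces $\cE_p(T)$ contains a mild solution.
\end{itemize}
\end{theorem}

The exponent $2(1-\delta)$ does have an exact meaning: it is the threshold for the series.

\begin{theorem}\label{thm-series}
Assume Hypothesis \ref{hyp1}.
\begin{itemize}
\item[\rm(1)] If $B\in\cD_g$ with $g(r)=o(r^{2(1-\delta)})$ and $\phi\in L^{p_0}$, the series \eqref{series} converges to $u$ in $\cE_p(T)$ for all $p\in(1,p_0)$ and $T>0$.
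\item[\rm(2)] For each $\delta\in[1/2,1)$ there is a pair $(A,Q)$ satisfying the hypotheses and having the following property. If $\gamma:=\limsup_{r\to\infty}g(r)/r^{2(1-\delta)}>0$, there is $B\in\cD_g\cap L^{\infty-}$ such that, for each $t>0$,
$$\sup_n\|v_n(t)\|_1=\infty\quad\text{for some $p_0>1$ and $\phi\in L^{p_0}$.}$$
If $\gamma=\infty$, a single $\phi\in C_b^\infty(H)$ works for all $t>0$.
\item[\rm(3)] In the setting of Theorem \ref{thm-main}(2), let $v_n^{[N]}$ be the terms \eqref{series} for the drift $B\one_{\{|B|\le\eps N^{1-\delta}\}}$. If $\eps>0$ is small enough, there are $c,C>0$ such that
$$\Big\|u-\sum_{n=0}^Nv^{[N]}_n\Big\|_{\cE_p}\le Ce^{-cN^{2(1-\delta)}}\|\phi\|_{p_0},\qquad N\ge1 .$$
\end{itemize}
\end{theorem}

So for $2(1-\delta)<\beta<1$ the equation is well posed, although the series, on which the proof in \cite{FLR} relies, can diverge at all times for a smooth bounded datum. By part (3), the Gaussian integrals still compute $u$ after a truncation of the drift.

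Apart from \cite{FLR}, the closest work is that of Chojnowska-Michalik \cite{CM} on transition semigroups in $L^p(H,\mu)$, and that of Wang \cite{W1,W2}. There the drift is in the range of the noise, and exponential square integrability is imposed on $G$, so that the classical Girsanov theorem applies. When $Q^{-1}$ is unbounded, this excludes even some constant drifts. For weak solutions of \eqref{spde} under conditions like (iv) and without the structure condition, see \cite{CG95,Kunze}.

Our proof uses a change of measure designed for one time marginal only. This idea is the time-shifted Girsanov method of Mattingly and Suidan \cite{MS} and Mattingly, Romito and Su \cite{MRS}. We implement it with null controls, as is done for Harnack inequalities in \cite{ORW}. The step which gives the sharp range is a self-improving form of the resulting estimate, Proposition \ref{prop-apriori}. The use of a sequence of H\"older exponents is taken from \cite{FLR}.

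Section \ref{sec-G} treats the two Girsanov transforms and proves Theorem \ref{thm-G}. Theorem \ref{thm-main} is proved in Section \ref{sec-K}, and Theorems \ref{thm-sharp} and \ref{thm-series} in Section \ref{sec-sharp}. The null controls are constructed in the appendix.

\section{Girsanov transforms and proof of Theorem \ref{thm-G}}\label{sec-G}

Only Hypothesis \ref{hyp} is needed here. Section \ref{subsec-classical} deals with the classical transform and its expansion, and Section \ref{subsec-shift} with the time-shifted one.

\subsection{The classical transform and the two expansions}\label{subsec-classical}

For Borel $f$ of polynomial growth and $t>0$, the Cameron--Martin formula gives the well known identity
$$\<DS_tf(x),h\>=\E\big[f(Z^x_t)\,\<\Lambda(t)h,Q_t^{-1/2}(Z^x_t-e^{tA}x)\>\big],$$
in which the second factor is a centered Gaussian variable of variance $|\Lambda(t)h|^2$; see \cite[Chapters 6 and 10]{DPZ02}. Hence, for $p>1$,
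\begin{equation}\label{grad-pt}
|DS_tf(x)|\le c_p\,\lambda(t)\big(S_t|f|^p(x)\big)^{1/p},
\end{equation}
where $c_p$ is the $L^{p/(p-1)}$ norm of a standard normal variable. Note that $c_p$ decreases with $p$ and $c_2=1$.

The next lemma is a case of the Clark--Ocone formula.

\begin{lemma}\label{lem-CO}
If $\phi$ is Borel and of polynomial growth, then
$$\phi(Z^x_t)=S_t\phi(x)+\int_0^t\big\<Q^{1/2}DS_{t-s}\phi(Z^x_s),\d W_s\big\>,$$
and the integrand belongs to $L^2(\Omega\times(0,t);H)$.
\end{lemma}

\begin{proof}
If $\phi(y)=e^{i\<h,y\>}$, then
$$S_{t-s}\phi(Z^x_s)=\exp\Big(i\<h,e^{tA}x\>+i\int_0^s\<Q^{1/2}e^{(t-r)A^*}h,\d W_r\>-\frac12\<Q_{t-s}h,h\>\Big),$$
and the claim is It\^o's formula. In general, take trigonometric polynomials $\phi_j$ with $\E|(\phi_j-\phi)(Z^x_t)|^2\to0$. By the It\^o isometry, their integrands form a Cauchy sequence in $L^2(\Omega\times(0,t);H)$. Its limit is the stated one, because \eqref{grad-pt} gives, for each $s<t$,
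\[
\E|DS_{t-s}(\phi_j-\phi)(Z^x_s)|^2\le\lambda(t-s)^2\,\E|(\phi_j-\phi)(Z^x_t)|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-G}]
\emph{Step 1: Equality of the terms.} Put $K_sf=\<B,DS_sf\>$. If $|f|\le(1+|x|)^m$, then $|S_sf|\le C(1+|x|)^m$ and $|DS_sf|\le C\lambda(s)(1+|x|)^m$ for $s\le T$. Convolution powers of $\lambda$ are locally integrable. We may therefore differentiate under the integral sign, for almost every time, and unfold \eqref{series} into the absolutely convergent integral
$$v_n(t,x)=\int_{0<r_1<\dots<r_n<t}S_{r_1}K_{r_2-r_1}\cdots K_{t-r_n}\phi(x)\,\d r_1\cdots\d r_n .$$
Displaying the dependence on the datum, we get
$$v_n(t,x;\phi)=\int_0^tv_{n-1}(s,x;K_{t-s}\phi)\,\d s .$$
By the Burkholder--Davis--Gundy inequality, the martingales $M^{(n)}$ have moments of all orders. Lemma \ref{lem-CO} and the It\^o isometry give, for $n\ge1$,
$$I_n(t,x;\phi)=\int_0^t\E\big[M^{(n-1)}_s\<G,Q^{1/2}DS_{t-s}\phi\>(Z^x_s)\big]\d s=\int_0^tI_{n-1}(s,x;K_{t-s}\phi)\,\d s .$$
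Each $K_{t-s}\phi$ is Borel and of polynomial growth, and $I_0=v_0$. So $I_n=v_n$ follows by induction, as in \cite{FLR}.

\emph{Step 2: Convergence.} Let $t\le T$ and $|x|\le R$. For each $\eps>0$ we have $|G(y)|^2\le C_\eps+\eps|y|^2$. Jensen's inequality, Fernique's theorem and $Q_s\le Q_T$ show that
$$\E e^{c\<L\>_t}\le\frac1T\int_0^T\E e^{cT|G(Z^x_s)|^2}\d s$$
is bounded in $(t,x)$ for every $c>0$. So is $\E e^{\pm cL_t}\le(\E e^{2c^2\<L\>_t})^{1/2}$. Next, almost surely, $\sum_nz^nM^{(n)}_t=\exp(zL_t-z^2\<L\>_t/2)$ for all $z\in\C$; see \cite[Proposition IV.3.8]{RY}. Cauchy's estimate on $|z|=2$ yields
$$|M^{(n)}_t|\le2^{-n}\exp(2|L_t|+2\<L\>_t).$$
Hence $\sum_nM^{(n)}_t=M_t$ in $L^2(\Omega)$, uniformly in $(t,x)$, and the Cauchy--Schwarz inequality ends the proof.
\end{proof}

\begin{remark}\label{rem-lin}
Take $H=\R$, $A=0$, $Q=1$, $G(x)=x$ and $\phi(x)=|x|$. Step 2, applied on a small circle, and the Girsanov theorem give, for small real $z$,
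$$\sum_nz^nI_n(t,0)=\Big(\frac{e^{2zt}-1}{\pi z}\Big)^{1/2}.$$
This function has branch points at $z=\pm i\pi/t$. Thus $\sum_nI_n(t,0)$ diverges for $t>\pi$.
\end{remark}

\subsection{The time-shifted transform}\label{subsec-shift}

Call $B$ \emph{regular} if $B=Q^{1/2}G$ with $G$ bounded and Borel. In this case, by the Girsanov theorem \cite[Section 10.2]{DPZ}, $\tilde W_t=W_t-\int_0^tG(Z^x_s)\,\d s$ is a cylindrical Wiener process on $[0,T]$ under $\d\Q^x=M_T\,\d\P$. The process $X=Z^x$, taken in a predictable version, satisfies
\begin{equation}\label{weak}
X_t=e^{tA}x+\int_0^te^{(t-s)A}Q^{1/2}\,\d\tilde W_s+\int_0^te^{(t-s)A}B(X_s)\,\d s .
\end{equation}
We write $P_tf(x)=\E_{\Q^x}f(X_t)=\E[f(Z^x_t)M_t]$. The next bound involves $B$ but not $G$.

\begin{proposition}\label{prop-shift}
Let $B$ be regular and $Y_t=\int_0^t\lambda(t-s)|B(X_s)|\,\d s$. For every $\theta>1$ and Borel $f\ge0$,
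$$P_tf(x)\le\big(S_t(f^{\theta^2})(x)\big)^{1/\theta^2}\bigg(\E_{\Q^x}\exp\frac{Y_t^2}{2(\theta-1)^2}\bigg)^{1-1/\theta}.$$
\end{proposition}

\begin{proof}
Fix $t>0$. Lemma \ref{lem-control} provides a progressively measurable process $h$ with
$$\int_0^te^{(t-s)A}B(X_s)\,\d s=\int_0^te^{(t-r)A}Q^{1/2}h_r\,\d r,\qquad \|h\|:=\|h\|_{L^2(0,t;H)}\le Y_t .$$
Since $Y_t$ is bounded, the variables
$$R_a=\exp\Big(a\int_0^t\<h_r,\d\tilde W_r\>-\frac{a^2}2\|h\|^2\Big),\qquad a\in\R,$$
have mean one under $\Q^x$. By \eqref{weak},
$$X_t=e^{tA}x+\int_0^te^{(t-r)A}Q^{1/2}(\d\tilde W_r+h_r\,\d r).$$
So $X_t$ has law $N_{e^{tA}x,Q_t}$ under $R_{-1}\,\d\Q^x$. With $a=1/(\theta-1)$ we have the identity
$$f(X_t)=\big(f(X_t)^{\theta^2}R_{-1}\big)^{1/\theta^2}\,R_a^{(\theta-1)/\theta^2}\,\big(e^{a^2\|h\|^2/2}\big)^{1-1/\theta}.$$
The three outer exponents add up to one, and H\"older's inequality gives the result.
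\end{proof}

\section{Kolmogorov equations with sub-Gaussian nonlinearities}\label{sec-K}

From now on Hypothesis \ref{hyp1} holds. Here is the plan of the proof of Theorem \ref{thm-main}. The exponential moment in Proposition \ref{prop-shift} is controlled by $P_s$, $s\le t$, applied to an exponential of $|B|^2$. The inequality can thus be inserted into itself, and it closes if $\theta$ depends on time as in \eqref{theta}. This bounds $P_t$ in terms of $\cN_\sigma(B)$ alone. The gradient is then estimated by restarting \eqref{mild} on shorter and shorter intervals. Both existence and uniqueness follow by comparing $B$ with regular drifts.

\subsection{Some preparations}

The operators $S_t$ form a $C_0$-semigroup of contractions on $L^p$ and map $L^p$ into $W^{1,p}(H,\mu)$ for $t>0$ and $p>1$; see \cite[Theorem 10.1.5 and Proposition 10.3.1]{DPZ02}. By \eqref{grad-pt},
\begin{equation}\label{grad}
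\|DS_tf\|_q\le c_pC_\delta\,t^{-\delta}\|f\|_q,\qquad q\ge p>1 .
\end{equation}
Moreover $t^\delta DS_tf\to0$ in $L^p$ as $t\downarrow0$, first for trigonometric polynomials and then by density. Thus $S:L^p\to\cE_p(T)$ is bounded.

More generally, let $\phi\mapsto(R_t\phi)_{t\le T}$ be any bounded operator $R:L^q\to\cE_p(T)$, and let $f\in C((0,T],L^q)$ with $s^\delta\|f(s)\|_q$ bounded. Then $(R*f)(t)=\int_0^tR_{t-s}f(s)\,\d s$ belongs to $\cE_p(T)$ and
\begin{equation}\label{conv}
\|R*f\|_{\cE_p}\le C(\delta)\,T^{1-\delta}\,\|R\|\sup_{s\le T}s^\delta\|f(s)\|_q .
\end{equation}
The bound comes from $\int_0^t(t-s)^{-\delta}s^{-\delta}\d s=Ct^{1-2\delta}$. Continuity follows by rescaling the integral to $[0,1]$ and using dominated convergence.

The following is the estimate of \cite[Section 3]{FLR}, with equal H\"older exponents.

\begin{lemma}\label{lem-V}
Let $1<p\le p_0$, $n\ge1$ and $n/m=1/p-1/p_0$, where $m=\infty$ if $p=p_0$. There is $C_0=C_0(p,T,\delta,C_\delta)$ such that
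$$\|V^nw\|_{\cE_p}\le\big(C_0\,n^{\delta-1}\|B\|_m\big)^n\|w\|_{\cE_{p_0}} .$$
\end{lemma}

\begin{proof}
Put $1/q_i=1/p_0+i/m$ for $0\le i\le n$. By \eqref{grad} and H\"older's inequality,
$$\|DV^iw(t)\|_{q_i}\le c_pC_\delta\|B\|_m\int_0^t(t-s)^{-\delta}\|DV^{i-1}w(s)\|_{q_{i-1}}\,\d s .$$
Induction gives
$$\|DV^iw(t)\|_{q_i}\le(c_pC_\delta\|B\|_m)^i\,\frac{\Gamma(1-\delta)^{i+1}}{\Gamma((i+1)(1-\delta))}\,t^{i(1-\delta)-\delta}\,\|w\|_{\cE_{p_0}} .$$
Also $\|V^nw(t)\|_p\le\|B\|_m\int_0^t\|DV^{n-1}w(s)\|_{q_{n-1}}\d s$. Now apply Stirling's formula.
\end{proof}

If $B$ is bounded, the lemma shows that $I-V$ is invertible on every $\cE_p(T)$. The unique mild solution is then $P\phi:=(I-V)^{-1}S\phi=\sum_nv_n$, and $P:L^p\to\cE_p(T)$ is bounded. If $B$ is regular, this agrees $\mu$-a.e.\ with the function $P_t\phi$ of Section \ref{subsec-shift}. Indeed, this is Theorem \ref{thm-G} for bounded $\phi$, and it extends to $L^p$ by monotone convergence and linearity.

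\begin{lemma}\label{lem-Duh}
Let $u\in\cE_p(T)$ be a mild solution with drift $B\in L^{\infty-}$ and datum $\phi$. Let $B'$ be a bounded drift, with associated operators $V'$ and $P'$. Then, in $\cE_q(T)$ for $1<q<p$,
$$u(t)=P'_t\phi+\int_0^tP'_{t-s}\<B-B',Du(s)\>\,\d s .$$
\end{lemma}

\begin{proof}
Put $f=\<B-B',Du\>$, so that $(I-V')u=S\phi+S*f$. From $P'=S+V'P'$ and Fubini's theorem we get $(I-V')(P'*f)=S*f$. It remains to invert $I-V'$ on $\cE_q(T)$.
\end{proof}

\subsection{Uniform estimates for regular drifts}

\begin{proposition}\label{prop-apriori}
Let $B$ be regular, $\sigma>0$, $\theta=\theta_\sigma$ and $\cN=\cN_\sigma(B)$. For each $t>0$ there is a function $\Psi_t\ge1$ such that, for all Borel $f\ge0$,
\begin{equation}\label{pointwise}
P_tf\le\big(S_t(f^{\theta(t)^2})\big)^{1/\theta(t)^2}\,\Psi_t^{1-1/\theta(t)},\qquad\|\Psi_t\|_1\le\cN^{\theta(t)} .
\end{equation}
Moreover,
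\begin{equation}\label{apriori}
\|P_t\phi\|_p\le\cN^{(\theta(t)-1)/p}\,\|\phi\|_{p\,\theta(t)^2},\qquad p\ge1 .
\end{equation}
\end{proposition}

\begin{proof}
Termwise integration of \eqref{theta} gives $\theta(t)=1+\sigma C_\delta\int_0^t(t-s)^{-\delta}\theta(s)\,\d s$. Hence
$$\pi_t(\d s)=\frac{\sigma C_\delta(t-s)^{-\delta}\theta(s)}{\theta(t)-1}\,\d s$$
is a probability measure on $[0,t]$, and by (iv$'$),
$$\frac{Y_t}{\theta(t)-1}\le\int_0^t\frac{|B(X_s)|}{\sigma\theta(s)}\,\pi_t(\d s).$$
Set
$$F_s=\exp\frac{|B|^2}{2\sigma^2\theta(s)^2},\qquad\Psi_t=\int_0^tP_sF_s\,\pi_t(\d s).$$
By Jensen's inequality, the expectation in Proposition \ref{prop-shift}, with parameter $\theta(t)$, is at most $\Psi_t(x)$. This proves the first part of \eqref{pointwise}.

Fix $t$ and let $m=\sup_{0<s\le t}\|\Psi_s\|_1$. Since $B$ is bounded, $1\le m<\infty$. We integrate the pointwise bound at time $s\le t$, using the invariance of $\mu$ and H\"older's inequality, which applies because $\theta(s)^{-2}+1-\theta(s)^{-1}\le1$. This gives
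\begin{equation}\label{L1}
\|P_sf\|_1\le m^{1-1/\theta(t)}\,\|f\|_{\theta(s)^2},\qquad 0<s\le t .
\end{equation}
Now take $f=F_s$, for which $\|F_s\|_{\theta(s)^2}=\cN^{1/\theta(s)^2}\le\cN$. By the definition of $\Psi$ we obtain $m\le\cN\,m^{1-1/\theta(t)}$, that is, $m\le\cN^{\theta(t)}$. This completes \eqref{pointwise}. Inserted in \eqref{L1}, it gives \eqref{apriori} for $p=1$. The general case follows from $|P_t\phi|^p\le P_t|\phi|^p$.
\end{proof}

\begin{proposition}\label{prop-gradient}
Let $B$ be regular with $\cN_\sigma(B)\le\cN$, and let $1<p<p_0/\theta_\sigma(T)^2$. Then
$$\|P\phi\|_{\cE_p}\le C\|\phi\|_{p_0},$$
where $C$ depends only on $p,p_0,T,\delta,C_\delta,\sigma$ and $\cN$.
\end{proposition}

\begin{proof}
Let $u=P\phi$, $r=p_0/\theta_\sigma(T)^2$ and $U=\sup_{t\le T}\|u(t)\|_r$. By \eqref{apriori}, $U\le C\|\phi\|_{p_0}$.

Put $m_n=m_0(n+1)^2$, with $m_0$ determined by $\sum_{n\ge0}1/m_n=1/p-1/r$. Define $q_0=p$ and $1/q_{n+1}=1/q_n-1/m_n$, so that $p\le q_n<r$. The numbers
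$$d_n=\sup_{0<t\le T}t^\delta\|Du(t)\|_{q_n}$$
form a bounded sequence, since $u\in\cE_{p_0}(T)$. The inequality $y^m\le(m\sigma^2)^{m/2}e^{y^2/(2\sigma^2)}$, $y\ge0$, gives $\|B\|_{m_n}\le\sigma\cN\sqrt{m_0}\,(n+1)$.

For $\eps\in(0,1/2]$, equation \eqref{mild} implies
$$u(t)=S_{\eps t}\,u((1-\eps)t)+\int_{(1-\eps)t}^tS_{t-s}\<B,Du(s)\>\,\d s .$$
Hence, by \eqref{grad} and H\"older's inequality,
$$d_n\le C_1\eps^{-\delta}U+C_1(n+1)\,\eps^{1-\delta}d_{n+1},$$
where $C_1\ge1$ depends only on the listed parameters. The choice $\eps^{1-\delta}=1/(2C_1(n+1))$ yields
$$d_n\le C(n+1)^{\delta/(1-\delta)}U+\tfrac12d_{n+1}.$$
We iterate this inequality. Since $2^{-n}d_n\to0$, we find $d_0\le CU\sum_n2^{-n}(n+1)^{\delta/(1-\delta)}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}\label{subsec-main}

Let $\Pi_k=\one_{[1/k,\infty)}(Q)$ be the spectral projections of $Q$ and set
$$B_k=\one_{\{|B|\le k\}}\,\Pi_kB .$$
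These drifts are regular and $|B_k|\le|B|$, so $\cN_\sigma(B_k)\le\cN_\sigma(B)$. Since $Q$ is injective, $B_k\to B$ pointwise, and therefore in every $L^m$, $m<\infty$. Denote the corresponding operators by $V_k$ and $P^k$.

\emph{Step 1: Uniqueness.} Let $w\in\cE_p(T)$ be a mild solution with zero datum. Fix $\sigma>\sigma_B$, $q\in(1,p)$ and $\tau\in(0,T]$ with $\theta_\sigma(\tau)^2\le q$, and put $1/m=1/q-1/p$. By Lemma \ref{lem-Duh} and \eqref{apriori}, for $t\le\tau$,
$$\|w(t)\|_1\le C\,\|B-B_k\|_m\int_0^t\|Dw(s)\|_p\,\d s,$$
with $C$ independent of $k$. So $w=0$ on $[0,\tau]$. Then $w(\tau+\cdot)$ is again a mild solution with zero datum, and finitely many repetitions give $w=0$.

\emph{Step 2: Existence.} Choose $\sigma>\sigma_B$ with $p\,\theta_\sigma(T)^2<p_0$. By Proposition \ref{prop-gradient}, the operators $P^k:L^{p_0}\to\cE_p(T)$ are uniformly bounded. The same proposition, with larger exponents, gives $\|P^j\phi\|_{\cE_{2p_0}}\le C\|\phi\|_\infty$ uniformly in $j$. For bounded $\phi$, Lemma \ref{lem-Duh} and \eqref{conv} now imply
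\begin{equation}\label{stability}
\|P^j\phi-P^k\phi\|_{\cE_p}=\big\|P^k*\<B_j-B_k,DP^j\phi\>\big\|_{\cE_p}\le C\|B_j-B_k\|_{2p_0}\|\phi\|_\infty .
\end{equation}
By density, $P^k\phi$ converges in $\cE_p(T)$ for every $\phi\in L^{p_0}$. The limit $u$ satisfies $\|u\|_{\cE_p}\le C\|\phi\|_{p_0}$, with the constant of Proposition \ref{prop-gradient}. By Lemma \ref{lem-V} with $n=1$, $V_k\to V$ in norm as operators from $\cE_p(T)$ to $\cE_q(T)$, $1<q<p$. Passing to the limit in $P^k\phi=S\phi+V_kP^k\phi$ gives \eqref{mild}.

\emph{Step 3: The case $\sigma_B=0$.} Property \eqref{WP} follows from Steps 1 and 2. Fix $t>0$ and put
$$\alpha_t=\|Q_\infty^{-1/2}e^{tA}Q_\infty^{1/2}\|=\sup_{y\ne0}\frac{|Q_\infty^{1/2}e^{tA^*}y|}{|Q_\infty^{1/2}y|}.$$
We have $\alpha_t<1$, because
$$|Q_\infty^{1/2}y|^2=|Q_t^{1/2}y|^2+|Q_\infty^{1/2}e^{tA^*}y|^2,\qquad|Q_\infty^{1/2}e^{tA^*}y|\le\|Q_\infty\|^{1/2}\lambda(t)|Q_t^{1/2}y| .$$
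By Nelson's theorem in the form of \cite{CG96}, $S_t$ is a contraction from $L^a$ to $L^b$ whenever $1<a\le b$ and $(b-1)\alpha_t^2\le a-1$.

Take $q'>q>p_0$ with $(q'-1)\alpha_t^2<p_0-1$. Choose $\sigma>0$ so small that $\theta=\theta_\sigma(t)$ satisfies
$$\theta^2<p_0,\qquad(q'/\theta^2-1)\alpha_t^2\le p_0/\theta^2-1,\qquad1/q'+1-1/\theta\le1/q .$$
Then \eqref{pointwise} and H\"older's inequality give $\|P^k_t\phi\|_q\le\cN_\sigma(B)^{\theta-1}\|\phi\|_{p_0}$. By Fatou's lemma,
\begin{equation}\label{hyper}
\|u(t)\|_q\le C\|\phi\|_{p_0}\qquad\text{whenever }(q-1)\alpha_t^2<p_0-1,
\end{equation}
where $C$ depends on $t$ but not on $\phi$. In particular $u(t)\in L^q$ for some $q>p_0$. The solution with datum $u(t)$ lies in $\cE_{p_0}$ by Step 2, and it equals $u(t+\cdot)$ by Step 1. As $t>0$ is arbitrary, the proof is complete. \qed

\begin{remark}
The proof extends the link between the two methods to drifts without the structure condition. The solution $u$ is the limit of the Girsanov formulas for the drifts $B_k$. For bounded $\phi$, Theorem \ref{thm-G} also shows that $v_n=\lim_kV_k^nS\phi$ is the limit of their $n$-th Girsanov terms.
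\end{remark}

\section{Sharpness of the growth conditions}\label{sec-sharp}

\subsection{Proof of Theorem \ref{thm-sharp}}

The positive statements follow from Theorem \ref{thm-main} and \eqref{sigma-g}. Suppose now that
$$\gamma=\limsup_{r\to\infty}g(r)/r\in(0,\infty].$$
Replacing $g$ by $\min\{g(r),r^2\}$ does not change $\gamma$, so we assume $g(r)\le r^2$. Fix a unit vector $h\in Q^{1/2}(H)$ and put $\ell(x)=\<x,h\>$, $\varsigma^2=\<Q_\infty h,h\>>0$ and
$$\Phi(r)=\mu(\ell\ge r)=\exp\big(-(1+o(1))\,r^2/(2\varsigma^2)\big).$$

\emph{Step 1: The drift.} We shall choose an increasing sequence $r_j\ge j$ with $g(r_j)/r_j\to\gamma$. Let $b=g(r_j)$ on $[r_j,r_{j+1})$ and $b=0$ on $(-\infty,r_1)$. Define
$$B=b(\ell)\,h\in\cD_g,\qquad B^{(k)}=\min\{b(\ell),g(r_k)\}\,h .$$
The drift $B^{(k)}$ is regular and depends only on $r_1,\dots,r_k$. Let $P^{(k)}$ be its solution operator and $N_k=\sup_{t\le1}\|P^{(k)}_t\|_{\L(L^{1+1/k})}$. We choose $r_{k+1}$ so large that
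$$N_k\,\big\|\ell^2\one_{\{\ell\ge r_{k+1}\}}\big\|_k\le1/k .$$
Then $N_k\|B-B^{(k)}\|_k\to0$. If $u\in\cE_p(T)$ is any mild solution with drift $B$ and datum $\phi$, Lemma \ref{lem-Duh} and H\"older's inequality therefore give
\begin{equation}\label{limit}
P^{(k)}_t\phi\to u(t)\quad\text{in }L^1,\qquad t\le\min\{T,1\}.
\end{equation}

\emph{Step 2: A lower bound.} Choose $t_0\in(0,1]$ such that $\<e^{sA}h,h\>\ge1/2$ and $\<e^{sA}Q_\infty h,h\>\ge3\varsigma^2/4$ for $s\le t_0$. Let $0<t\le t_0$, and consider \eqref{weak} with drift $B^{(k)}$ and initial law $\mu$. Let $\zeta_s$ be the image under $\ell$ of the first two terms on the right hand side of \eqref{weak} at time $s$. This is a stationary Gaussian process whose law does not depend on $k$. Since $b\ge0$, we have $\ell(X_s)\ge\zeta_s$ for $s\le t$. Since $b$ is nondecreasing, it follows that
$$\ell(X_t)\ge\zeta_t+\frac{g(r_j)}2\int_0^t\one_{\{\zeta_s\ge r_j\}}\,\d s,\qquad j\le k .$$
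Write $\zeta_s=c_s\zeta_t+\zeta_s'$, where $c_s\ge3/4$ and $\zeta'_s$ is centered Gaussian, independent of $\zeta_t$, with variance at most $\varsigma^2$. Conditionally on $\{\zeta_t\ge2r_j\}$, the event $\{\zeta_s<r_j\}$ has probability at most $1/4$ for all $s\le t$, once $j\ge j_0$. By Markov's inequality, the last integral is at least $t/2$ with conditional probability at least $1/2$. Thus
\begin{equation}\label{lower}
\int_HP^{(k)}_t\one_{\{\ell\ge2r_j+tg(r_j)/4\}}\,\d\mu\ge\frac12\Phi(2r_j),\qquad j_0\le j\le k .
\end{equation}

\emph{Step 3: The datum.} If $\gamma<\infty$, fix $t\in(0,t_0]$ and put $\kappa_j=t\gamma/8$. If $\gamma=\infty$, put $\kappa_j=(g(r_j)/r_j)^{1/2}$ and let $t\in(0,t_0]$ be arbitrary. In both cases $\kappa_jr_j\le tg(r_j)/4$ for large $j$. Define
$$\phi=\sum_j\frac{\one_{\{\ell\ge(2+\kappa_j)r_j\}}}{\Phi(2r_j)} .$$
By the asymptotics of $\Phi$, the series converges in $L^{p_0}$ whenever $p_0<\lim_j(1+\kappa_j/2)^2$. So $\phi\in L^{p_0}$ for some $p_0>1$. If $\gamma=\infty$, then $\phi\in L^{\infty-}$ and $\phi$ does not depend on $t$.

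By \eqref{lower}, $\int P^{(k)}_t\phi\,\d\mu\to\infty$ as $k\to\infty$. In view of \eqref{limit}, there is no mild solution in $\cE_p(T)$ for any $p>1$ and $T\ge t$. This proves both negative statements. \qed

\subsection{Proof of Theorem \ref{thm-series}}\label{subsec-series}

\emph{Part (1).} For each $\eps>0$ we have $g(r)\le C_\eps+\eps r^{2(1-\delta)}$, and the Gaussian moments satisfy $\|\,|x|\,\|_m\le C\sqrt m$. Hence $\|B\|_m=o(m^{1-\delta})$. In Lemma \ref{lem-V} the exponent $m$ is proportional to $n$, so $\|v_n\|_{\cE_p}^{1/n}\to0$ for every $p\in(1,p_0)$. The sum of the series solves \eqref{mild}, and it equals $u$ by Theorem \ref{thm-main}(1).

\medskip
\emph{Part (3).} Let $\|\phi\|_{p_0}=1$ and $\eps\le1/(2C_0)$. Denote the truncated drift by $B^{[N]}$ and its solution by $u^{[N]}$. Lemma \ref{lem-V} with $m=\infty$ gives $\sum_{n>N}\|v^{[N]}_n\|_{\cE_p}\le C2^{-N}$. Since $\sigma_B<\infty$,
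$$\|B-B^{[N]}\|_{2p_0}\le C\eta,\qquad\eta:=e^{-cN^{2(1-\delta)}},$$
for some $c>0$. The bounds of Theorem \ref{thm-main}(2) hold for $B^{[N]}$ uniformly in $N$, because $\cN_\sigma(B^{[N]})\le\cN_\sigma(B)$. Hence the argument for \eqref{stability} applies to the pair $B,B^{[N]}$. It shows that the part $\phi\one_{\{|\phi|\le\eta^{-1/2}\}}$ of the datum contributes at most $C\eta^{1/2}$ to $\|u-u^{[N]}\|_{\cE_p}$. Fix $p_1\in(p\,\theta_{\sigma_B}(T)^2,p_0)$. The remaining part contributes at most
$$C\big\|\phi\one_{\{|\phi|>\eta^{-1/2}\}}\big\|_{p_1}\le C\eta^{(p_0/p_1-1)/2}.$$
As $2(1-\delta)\le1$, these three bounds give the claim.

\medskip
\emph{Part (2).} We use the stochastic heat equation on the circle, written in Fourier variables. Regard $H=\ell^2(\N;\C)$, $\N=\{1,2,\dots\}$, as a real Hilbert space, denote its coordinate vectors by $e_k$, and let
\begin{equation}\label{model}
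(Ax)_k=-k^2x_k,\qquad Q=2(-A)^{1-2\delta}.
\end{equation}
Then $Q_\infty=(-A)^{-2\delta}$ and $\lambda(t)=\sup_kk^{2\delta}(e^{2k^2t}-1)^{-1/2}\le C_\delta t^{-\delta}$, so both hypotheses hold. Under $\mu$ the variables $y_k=k^{2\delta}x_k$ are independent standard Gaussian vectors in $\C=\R^2$. Under the linear dynamics they evolve independently, with generators $k^2(\Delta-y\cdot\nabla)$. Put $\xi={\rm Re}\,x_1$.

The drift will rotate a high mode selected by $\xi$. On the first angular harmonic a rotation acts as an imaginary potential, and this lets us bound $|v_n|$ from below without cancellations.

\emph{Step 1: The drift.} Since $\gamma>0$, there are $\eps>0$, an increasing sequence $r_j\ge j$ with $r_{j+1}/r_j\to\infty$, and integers $2\le k_1<k_2<\cdots$ such that
$$\eps r_j\le k_j\le r_j^2,\qquad48\,k_j^{2(1-\delta)}\le g(r_j).$$
If $\gamma=\infty$, we also arrange that $k_j/r_j\to\infty$. Take a smooth function $\chi$ on $[0,\infty)$ with $\one_{[0,5]}\le\chi\le\one_{[0,6]}$, and set
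$$\omega_j(\xi,\rho)=8k_j^2\,\one_{[r_j,r_{j+1})}(\xi)\chi(\rho),\qquad B(x)=\sum_j\omega_j(\xi,|y_{k_j}|)\,ix_{k_j}e_{k_j}.$$
On $\{r_j\le\xi<r_{j+1}\}$ we have $|B(x)|\le48k_j^{2(1-\delta)}\le g(|x|)$ and $|Q^{-1/2}B(x)|\le48k_j\le48|x|^2$. Thus $B\in\cD_g\cap L^{\infty-}$. We consider data
$$\phi=\sum_jf_j(\xi)\,\chi(|y_{k_j}|)\,{\rm Re}\,y_{k_j},$$
where the $f_j\ge0$ are bounded and $\sum_j\|f_j(\xi)\|_{p_0}<\infty$.

\emph{Step 2: The terms of the series.} Fix $j$ and write $y=y_{k_j}$, $a=k_j^2$. Let $\xi_s$ be the real Ornstein--Uhlenbeck process with generator $\partial_\xi^2-\xi\partial_\xi$. Let $\rho_s$ be the norm of an independent process in $\R^4$ with generator $a(\Delta-z\cdot\nabla)$. Denote by $\tilde S_t$ the semigroup of $(\xi_s,\rho_s)$ and by $\nu$ its stationary law. We use the following form of Bochner's relation:
\begin{equation}\label{Bochner}
S_t\big(yF(\xi,|y|)\big)=e^{-at}\,y\,(\tilde S_tF)(\xi,|y|),\qquad F\in L^2(\nu).
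\end{equation}
For polynomials in $\xi$ and $\rho^2$ it follows from the planar identity
$$(\Delta-y\cdot\nabla)(yF)=y\Big(\partial_\rho^2F+\Big(\frac3\rho-\rho\Big)\partial_\rho F-F\Big),\qquad\rho=|y| .$$
It extends by density, since $\int|y|^2F(\xi,|y|)\,\d\mu=2\int F\,\d\nu$ for all $F\ge0$.

We also have $\<B,D(yF)\>=i\omega_j\,yF$. Therefore the $n$-th term of \eqref{series} for the complex datum $yf_j(\xi)\chi(|y|)$ is $i^ne^{-at}yF_n(t)$, where
$$F_0(t)=\tilde S_t(f_j\chi),\qquad F_n(t)=\int_0^t\tilde S_{t-s}\big(\omega_jF_{n-1}(s)\big)\,\d s .$$
By the Markov property,
$$F_n(t)(\xi,\rho)=\frac1{n!}\,\E_{\xi,\rho}\big[f_j(\xi_t)\chi(\rho_t)\,\Theta^n\big],\qquad\Theta=\int_0^t\omega_j(\xi_s,\rho_s)\,\d s .$$
By Lemma \ref{lem-V}, $v_n(t)$ is the sum in $L^1$, over $j$, of the real parts of these terms. Integrate it against $\bar y\chi(|y|)$, whose modulus is at most $6$. The summands with other indices do not depend on $y$ and contribute zero. By rotation invariance, the $j$-th one contributes $i^ne^{-at}\int F_n(t)\chi\,\d\nu$. We take absolute values, multiply by $2^{-n}$ and sum over $n$:
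\begin{equation}\label{FK}
12\sup_n\|v_n(t)\|_1\ge e^{-at}\,\E_\nu\big[\chi(\rho_0)\chi(\rho_t)f_j(\xi_t)\,e^{\Theta/2}\big].
\end{equation}

\emph{Step 3: Divergence.} Let $J_j=[2e^tr_j,3e^tr_j]$ and $w_j=\P_\nu(\xi_t\in J_j)$, so that $w_j\ge e^{-C_tr_j^2}$ for some $C_t$. Consider the event
$$\mathcal A=\{\rho_0\le5,\ \rho_t\le5,\ \xi_t\in J_j\}.$$
Since $\P_\nu(\rho_s>5)\le4/25<1/6$, we have $\P_\nu(\mathcal A)\ge2w_j/3$ and $\P_\nu(\rho_s>5\,|\,\mathcal A)\le1/4$. Given $\xi_t$, the variable $\xi_s$, $s\le t$, is Gaussian with variance at most one and mean $e^{s-t}\xi_t$. On $\mathcal A$ this mean lies in $[2r_j,3e^tr_j]$. Hence, for large $j$,
$$\P_\nu\big(\xi_s\notin[r_j,r_{j+1})\,\big|\,\mathcal A\big)\le1/4\qquad\text{for all }s\le t .$$
It follows that $\E_\nu[\Theta\,|\,\mathcal A]\ge4at$. Jensen's inequality in \eqref{FK} gives, for large $j$,
\begin{equation}\label{final}
18\sup_n\|v_n(t)\|_1\ge w_j\,e^{k_j^2t}\,\inf_{J_j}f_j .
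\end{equation}

If $\gamma=\infty$, take $f_j\equiv e^{-k_j}$. Then $\phi\in C_b^\infty(H)$. Since $k_j/r_j\to\infty$, the right hand side of \eqref{final} tends to infinity for every $t>0$.

If $\gamma<\infty$, take $f_j=w_j^{-1}e^{-k_j^2t/2}\one_{J_j}$. The right hand side is $e^{k_j^2t/2}\to\infty$, while
$$\|f_j(\xi)\|_{p_0}\le\exp\Big(\big[(1-1/p_0)C_t-\eps^2t/2\big]r_j^2\Big)$$
is summable for $p_0$ close to $1$. \qed

\subsection{The integrability exponents}

Although $u(t)\in L^{p_0}$ for $t>0$ when $\sigma_B=0$, the endpoint $p=p_0$ cannot be included in \eqref{WP}.

\begin{proposition}
In the model \eqref{model}, let $2(1-\delta)<\beta<1$. There is a drift with $|B(x)|\le|x|^\beta$ such that, for each $p_0>1$, some $\phi\in L^{p_0}$ has $\limsup_{t\downarrow0}\|u(t)\|_{p_0}=\infty$.
\end{proposition}

\begin{proof}
Let $B=\sum_kk^\beta\one_{[k,4k)}(\xi)e_k$, where $k$ runs over $4,4^2,\dots$ For one such $k$ put $\eta={\rm Re}\,y_k$, $\phi_k=\one_{\{\xi\ge2k\}}e^\eta$ and $t=k^{-2}$. Let $u_k$ be the solution with datum $\phi_k$ for the regular drift given by the $k$-th summand. It depends only on $(\xi,\eta)$, so it is also the solution for $B$. Under this regular drift, $\xi_s$ is an Ornstein--Uhlenbeck process, and $\eta_t$ is an independent one shifted by
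$$k^{\beta+2\delta}\int_0^te^{-k^2(t-s)}\one_{[k,4k)}(\xi_s)\,\d s .$$
If $\xi_0\in[2k,3k]$, then $\xi_t$ has mean at least $2k-2/k$ and variance at least $k^{-2}$. So for large $k$, with probability at least some $c>0$, we have $\xi_t\ge2k$ and $\xi_s\in[k,4k)$ for all $s\le t$. Consequently
$$u_k(t)\ge c\exp\big(\tfrac12k^{\beta-2(1-\delta)}\big)\,\one_{[2k,3k]}(\xi)\,S_t(e^\eta).$$
Since $\|S_t(e^\eta)\|_{p_0}\ge1$ and $\mu(2k\le\xi\le3k)\sim\mu(\xi\ge2k)$, we get $\|u_k(k^{-2})\|_{p_0}/\|\phi_k\|_{p_0}\to\infty$. Each map $\phi\mapsto u(k^{-2})$ is bounded on $L^{p_0}$ by \eqref{hyper}, and the Banach--Steinhaus theorem gives the claim.
\end{proof}

\begin{remark}
The loss in Theorem \ref{thm-main}(2) satisfies $\theta_\sigma(T)^2\le C\exp(C\sigma^{1/(1-\delta)}T)$, and this exponential order cannot be lowered. In the model \eqref{model}, take $B(x)=2k^2({\rm Re}\,x_k)e_k$, so that $\sigma_B=2k^{2(1-\delta)}$. Equation \eqref{spde} is then linear and, with initial law $\mu$, the coordinate $\eta={\rm Re}\,y_k$ has variance $2e^{2k^2T}-1$ at time $T$. Testing a bound $\|u(T)\|_1\le C\|\phi\|_{p_0}$ on $\phi=\one_{\{\eta\ge r\}}$, $r\to\infty$, forces
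$$p_0\ge e^{2k^2T}=\exp\big(2(\sigma_B/2)^{1/(1-\delta)}T\big).$$
We do not claim that the constants in \eqref{theta} are optimal.
\end{remark}

\section{Appendix: adapted null controls}

\begin{lemma}\label{lem-control}
Assume Hypothesis \ref{hyp}. Let $t>0$ and let $(b_s)_{s\le t}$ be a bounded, progressively measurable process in $H$. Then there is a progressively measurable process $(h_r)_{r\le t}$ such that
$$\int_0^te^{(t-r)A}Q^{1/2}h_r\,\d r=\int_0^te^{(t-s)A}b_s\,\d s,\qquad\|h\|_{L^2(0,t;H)}\le\int_0^t\lambda(t-s)|b_s|\,\d s .$$
\end{lemma}

\begin{proof}
Let $\mathcal U=L^2(0,t;H)$. For $s\in[0,t)$ define $\mathcal K_s:\mathcal U\to H$ by
$$\mathcal K_sh=\int_s^te^{(t-r)A}Q^{1/2}h_r\,\d r .$$
Then $\mathcal K_s\mathcal K_s^*=Q_{t-s}$, which is injective because $Q$ is. By polar decomposition, $\mathcal K_s^*=U_sQ_{t-s}^{1/2}$ with an isometry $U_s:H\to\mathcal U$ whose values vanish on $(0,s)$. In particular $\mathcal K_0U_s=\mathcal K_sU_s=Q_{t-s}^{1/2}$. Thus $\mathcal C_s=U_s\Lambda(t-s)$ satisfies
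$$\mathcal K_0\mathcal C_s=e^{(t-s)A},\qquad\|\mathcal C_s\|=\lambda(t-s),\qquad\mathcal C_sy=0\ \text{ on }(0,s).$$
The map $(s,y)\mapsto\mathcal C_sy$ is Borel, being the pointwise limit as $\eps\downarrow0$ of the continuous maps
$$\mathcal K_s^*(\eps+Q_{t-s})^{-1}e^{(t-s)A}y=U_s\,Q_{t-s}(\eps+Q_{t-s})^{-1}\Lambda(t-s)y .$$
By (iv), the Bochner integral $h=\int_0^t\mathcal C_sb_s\,\d s$ exists in $\mathcal U$, and it satisfies the two stated relations.

Finally, $\one_{[0,r]}h=\int_0^r\one_{[0,r]}\mathcal C_sb_s\,\d s$ depends only on $(b_s)_{s\le r}$. So the absolutely continuous process $H_r=\int_0^rh_\tau\,\d\tau$ is adapted. The limit of $n(H_r-H_{(r-1/n)\vee0})$, set equal to zero where it does not exist, is a progressively measurable representative of $h$.
\end{proof}

\end{document}
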